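# On the scree law of the Rosenzweig-Porter model and the origin of its super-Poissonian slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squared singular values of an ensemble of Rosenzweig-Porter spectra have been seen to fall faster than the Poisson law $k^{-2}$ at intermediate mode numbers $k$. This was read as a new power law and as evidence for a Cantor-like spectrum. We prove an asymptotic formula for these singular values throughout the non-ergodic extended phase, for real hopping that need not be Gaussian. It has no free parameter, and its relative error is a negative power of the matrix size. The steep branch is an exponential cutoff of the Poisson law. Its largest slope diverges logarithmically with the size, so no super-Poissonian exponent exists. The size-independent quantity is the logarithmic height of the drop, which equals the fractal dimension of the eigenstates.

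---

Level statistics distinguish the two sides of the Anderson transition. Localized states give uncorrelated (Poisson) levels, and ergodic states give the rigid Wigner-Dyson (WD) spectrum. A non-ergodic extended (NEE) phase is harder to recognize, because its neighboring levels repel as in a metal. The generalized Rosenzweig-Porter (GRP) model [1,2] has such a phase for $1<\gamma<2$, with eigenstates of fractal dimension $2-\gamma$ [2–4].

Berkovits [5] searched for this phase numerically with the singular value decomposition (SVD) of an ensemble of spectra [6]. Between a Poisson branch and a WD branch of the scree plot he found a steeper one. He fitted it by $k^{-4.2}$ at $\gamma=1.2$ and compared it with a random Cantor set [7]. Such slopes have also served as a test for NEE behavior in spin chains [8].

More is known about the counting statistics. The form factor is known for complex Gaussian hopping [2,9], and replica calculations give the level compressibility and full counting statistics at the Thouless scale [10,11]. Long-range statistics were studied further in Refs. [12,13]. With Gaussian hopping, mesoscopic linear statistics provably split into smoothed initial data and Gaussian noise [14–16]. Optimal local laws are also available [17,18].

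These results do not determine the scree plot. Ordered levels are nonlinear functions of the level density, and the singular values at the foot of the steep branch are smaller than those at its top by a power of $N$. One must also show that the microscopic jitter of the levels does not organize into a few large modes. To our knowledge the GRP scree plot has not been derived before.

We consider
$$H=V+\sqrt t\,W,\qquad t=\nu^2N^{1-\gamma},\qquad 1<\gamma<2. \tag{1}$$
The diagonal matrix $V$ has independent entries $v_j$ with a density $\rho$ of bounded variation and all moments finite. The matrix $W$ is real symmetric, independent of $V$, and has zero diagonal. The entries $\sqrt N W_{jl}$, $j<l$, are independent copies of a variable with mean zero, variance one and all moments finite, which is not supported on two points. The model of Ref. [5] has box distributions, with $\rho=1/\sqrt6$ on its support and $\nu^2=1/12$.

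Let $J$ be a compact energy interval near which $\rho$ is Lipschitz and positive, and let $Q$ be the quantile function of $\rho$. Of the ordered levels $\epsilon_i$ we keep the $P$ levels with indices in $I=\{i:Q(i/N)\in J\}$. Then $L$ independent realizations form an $L\times P$ matrix with singular values $\sigma_1\ge\sigma_2\ge\dots$. We put $\lambda_k=\sigma_k^2/L$. For $L=\infty$, $\lambda_k$ denotes the $k$th largest eigenvalue of the covariance matrix of $(\epsilon_i)_{i\in I}$.

With the golden-rule width $\Gamma(E)=\pi\rho(E)t$, define
$$S(E,\omega)=\frac{e^{-2\Gamma(E)\omega}}{\omega^2}+\frac1{\pi N\rho(E)\,\omega}. \tag{2}$$
Let $\omega(E,\lambda)>0$ solve $S(E,\omega)=\lambda$, and define $\Lambda_k$ by
$$\frac1\pi\int_J\omega(E,\Lambda_k)\,dE=k. \tag{3}$$

**Theorem.** *For every small $\kappa>0$ there is $c>0$ such that, uniformly for $N^\kappa\le k\le N^{1-\kappa}$,*
$$\lambda_k=\Lambda_k\,[1+O(N^{-c})].$$
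*This holds for $L=\infty$. For $kN^\kappa\le L\le N^{1/\kappa}$ it holds with probability at least $1-N^{-D}$, for any fixed $D$ and large $N$.*

The proof is in the supplemental material. It shows that the ordered levels fluctuate as a sum of two independent fields. The first is the sequence of ordered site energies, smoothed by a Lorentzian of width $\Gamma$. The second is the noise of Dyson's Brownian motion. They give the two terms of Eq. (2). This symbol agrees with the heuristic rule of dividing the form factor by $\omega^2$, which has been used for Fourier power spectra [13,19].

For a box distribution the law is explicit. With the level spacing $\Delta=1/(N\rho)$ and $g=2\pi\Gamma/\Delta=2\pi^2\rho^2\nu^2N^{2-\gamma}$,
$$\boxed{\ \lambda_k=\Big(\frac{P\Delta}{\pi k}\Big)^2\Big(e^{-gk/P}+\frac kP\Big)\,[1+O(N^{-c})].\ } \tag{4}$$
The curve follows the Poisson line $(P\Delta/\pi k)^2$ for $k\ll P/g$ and then falls exponentially below it. It joins the WD line $P\Delta^2/(\pi^2k)$ near $k=(P/g)\ln g$, so the Thouless mode number carries a logarithm. To leading order it never lies above the Poisson line.

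The local slope of Eq. (4) at $x=gk/P$ is
$$\alpha(x)=-\frac{d\ln\Lambda_k}{d\ln k}=1+\frac{1+x}{1+xe^x/g}. \tag{5}$$
It grows as $2+x$ along the steep branch and has no plateau there. Its maximum is at $(1+x_*+x_*^2)e^{x_*}=g$, where
$$\alpha_{\max}=1+x_*+\frac1{1+x_*}=\ln g-2\ln\ln g+1+o(1). \tag{6}$$
Since the error in Eq. (4) is a power of $N$, these are also the slopes of the true scree plot, measured between $k$ and $k(1+\ln^{-3}N)$. Thus the largest slope diverges as $(2-\gamma)\ln N$.

The height of the drop does have a limit. For general $\rho$, Eq. (3) and the mean value theorem give $\Lambda_k=S(E,\pi k/|J|)$ for some $E\in J$. Hence for $k=N^u$,
$$\frac{\ln\lambda_k}{\ln N}\longrightarrow\begin{cases}-2u,&0<u<\gamma-1,\\ -1-u,&\gamma-1<u<1.\end{cases} \tag{7}$$
The jump at $u=\gamma-1$ equals $2-\gamma$. The fractal dimension of the eigenstates can therefore be read from the energies alone, without unfolding.

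For the model of Ref. [5], $g=\pi^2N^{2-\gamma}/36$, which is about $633$ at $N=16000$ and $\gamma=1.2$. If essentially the whole spectrum is kept ($P\approx N$), Eq. (4) has mean slope $4.3$ between $k=40$ and $k=120$. The fit reported on that range was $4.2$. This comparison is only indicative, since the theorem is asymptotic and excludes the band edges.

The steep branch is thus a true signature of the NEE phase, but it does not come from a fractal spectrum. It appears because hopping erases the Poisson fluctuations on scales below $\Gamma$, while the Dyson noise that replaces them is weaker by a factor of order $g$. The theorem does not cover $k$ comparable to $P$ or $L$. Whether the steep branches seen in many-body systems are also exponential remains open.

---

# Supplemental material

## I. Introduction

Section II identifies the errors that cannot affect $\lambda_k$, and Sec. III collects the known inputs. Section IV derives the first term of Eq. (2), Secs. V–VII derive the second, and Sec. VIII completes the proof.

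We fix $k$ and write $\Lambda=\Lambda_k$. The notation $A\prec A'$ means that $|A|\le N^\varepsilon A'$ with probability at least $1-N^{-D}$, for all $\varepsilon,D>0$ and large $N$, uniformly in indices and spectral parameters. All our variables have polynomially bounded moments, so exceptional events may be dropped from expectations. The positive constants $c,C$ may change from line to line.

For vectors, $|\cdot|$ is the Euclidean norm and $(\nabla y)_i=y_{i+1}-y_i$. The *bulk* is a small fixed neighborhood of $J$, or the corresponding set of indices. Put
$$b=\tfrac1{100}\min(\kappa,\gamma-1,2-\gamma),\quad \delta=t+(Nt)^{-1/2}\le CN^{-50b},\quad d=N^bt,\quad s_i=i/N .$$

Cut $I$ into blocks $B$ of consecutive indices, each of length $\ell\asymp N^{-b}$ in the variable $s$. Let $\rho_B$ be the value of $\rho\circ Q$ at the center of $B$, and let $h=\pi\rho_B^2t$. The *modes* of $B$ are the normalized vectors proportional to $e^{i\xi s_j}$, with $\xi\in(2\pi/\ell)\mathbb Z$ and $-\pi N<\xi\le\pi N$.

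Let $K_y(s)=y/[\pi(s^2+y^2)]$, and let $\mathsf K_y$ be the $\ell$-periodization of the matrix $N^{-1}K_y(s_i-s_j)$ on $B$. By Poisson summation its eigenvalue on mode $\xi$ is $e^{-y|\xi|}+O(e^{-\pi Ny})$ when $Ny\ge1$.

## II. Counting of modes

Let $\mathsf S$ be diagonal in the modes. It has eigenvalue zero at $\xi=0$, and otherwise
$$\mathsf S(\xi)=\rho_B^{-2}\big[\xi^{-2}e^{-2h|\xi|}+(\pi N|\xi|)^{-1}\big].$$
This is Eq. (2) at $\omega=\rho_B|\xi|$. Differentiating Eq. (2) gives
$$1\le-\frac{\partial\ln S}{\partial\ln\omega}\le C\ln N,\qquad \Big|\frac{\partial\ln\omega}{\partial\ln\rho}\Big|_{S\text{ fixed}}\le1 .$$
Thus for $\lambda\asymp\Lambda$ the number of eigenvalues of $\mathsf S$ above $\lambda$ is $[1+O(N^{-b})]\pi^{-1}\int_J\omega(E,\lambda)dE+O(N^b)$. It follows that

(S1) *eigenvalue number $k[1+O(N^{-c})]$ of $\mathsf S$ equals $\Lambda[1+O(N^{-c'})]$ for some $c'>0$.*

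We also have $\Lambda\ge c/(Nk)$, and $\Lambda\ge ck^{-2}$ if $k\le1/t$. Since $\omega S$ decreases in $\omega$, $\operatorname{Tr}\mathsf S(\mathsf S+\Lambda)^{-1}\prec k$.

Define $\|a\|_\pm^2=\langle a,(\mathsf S+\Lambda)^{\pm1}a\rangle$. Call a subspace *thin* if it is deterministic and has dimension at most $kN^{-c}$. For random vectors, write $Z\simeq Z'$ if the standard deviations of $\langle a,Z\rangle$ and $\langle a,Z'\rangle$ differ by at most $N^{-c}\|a\|_+$ for all $a$ orthogonal to some thin subspace. This relation is transitive.

Call $R$ *negligible* if $R\simeq0$. Then $Z+R\simeq Z$. Each of the following conditions makes $R$ negligible:

- $R$ is deterministic, or lies in a thin subspace.
- $\|\operatorname{Cov}R\|\le N^{-c}\Lambda$.
- $\mathbb E\|R-\mathbb ER\|_-^2\le kN^{-c}$. This holds in particular if $\operatorname{Tr}\operatorname{Cov}R\le N^{-1-c}$.

In the last case $(\mathsf S+\Lambda)^{-1/2}\operatorname{Cov}R\,(\mathsf S+\Lambda)^{-1/2}$ has at most $kN^{-c/2}$ eigenvalues above $N^{-c/2}$, and these directions are discarded.

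The next lemma handles errors that are much larger than the WD term but are analytic.

**Lemma 1.** *Fix $0<\theta<1$. For each block let $f$ be a random function, analytic and $O_\prec(1)$ for $|\operatorname{Im}s|\le\theta h$ and $\operatorname{Re}s$ within distance $d$ of the block. Suppose $f\prec A$ on the part where $\operatorname{Re}s$ lies in the block at distance at least $d$ from its ends, and suppose*
$$N^2A^2(Nt)^{-\theta}\le N^{-c}.$$
*Then $(f(s_i))_{i\in I}$ is the sum of a vector in a thin subspace and a vector $R$ with $\|R\|_-^2\prec kN^{-c}$.*

*Proof.* Take the block to be $[0,\ell]$. For $s\in[2d,\ell-2d]$ apply Cauchy's formula on the rectangle $[d,\ell-d]\times[-\theta h,\theta h]$, with kernel $(\pi/\ell)\cot[\pi(z-s)/\ell]$. Expand the cotangent in a geometric series on the horizontal sides. By Bessel's inequality these sides contribute a periodic function
$$f_1=\sum_\xi f_\xi e^{i\xi s},\qquad \sum_\xi|f_\xi|^2e^{2\theta h|\xi|}\prec A^2 .$$

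The difference $f-f_1$ is analytic and polynomially bounded in a disc of radius $\theta h/2$ around every point of the block. On $[2d,\ell-2d]$ it is given by the vertical sides, so there the radius can be a quarter of the distance to the ends. Up to errors $N^{-D}$, it is therefore a piecewise polynomial of degree $\ln^2N$ on $O(d/h+\ln N)$ fixed intervals. Over all blocks these functions, together with the zero modes, span a thin subspace, of dimension $\prec N^{2b}$.

In $f_1$ the terms with $h|\xi|>\ln^2N$ are $O(N^{-D})$. The remaining terms, summed over the blocks, give
$$\|R\|_-^2\prec NA^2\max_{0<h|\xi|\le\ln^2N}\frac{e^{-2\theta h|\xi|}}{\mathsf S(\xi)+\Lambda}.$$
If $k\le1/t$, this is at most $CNA^2k^2\le CkN^2A^2/(Nt)$. If $k\ge1/t$, use
$$\mathsf S(\xi)\ge \frac{ct^2}{\ln^4N}\Big[e^{-2h|\xi|}+\frac1{Nt}\Big]\ge\frac{ct^2}{\ln^4N}\,e^{-2\theta h|\xi|}(Nt)^{\theta-1},$$
which gives $\|R\|_-^2\prec N^2A^2(Nt)^{-\theta}/t$. Both bounds are $O(kN^{-c})$. ∎

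## III. Classical locations and rigidity

Let $m_V$ and $m_\rho$ be the Stieltjes transforms of the site energies and of $\rho$. Let $F$ be the distribution function of $\rho$, and let $F+\phi$ be the empirical one. Bernstein's inequality gives
$$\phi\prec N^{-1/2},\qquad \phi(v)-\phi(v')\prec\sqrt{|v-v'|/N}+1/N. \tag{S2}$$
Hence $m_V(w)-m_\rho(w)\prec(N\operatorname{Im}w)^{-1/2}$ for $\operatorname{Im}w\ge1/N$. In the bulk $|m_\rho'(w)|\le C\ln(1/\operatorname{Im}w)$ for small $\operatorname{Im}w$, because $\rho$ is Lipschitz.

For $r\asymp t$, the free convolution of the site energies with a semicircle of variance $r$ has Stieltjes transform $m_r(z)=m_V(w)$, where $w=z+rm_r(z)$ [20]. Its logarithmic potential is
$$\Psi_r(z)=\frac1N\sum_j\ln(v_j-w)+\frac{(w-z)^2}{2r}. \tag{S3}$$
The right side is stationary in $w$, so $\partial_z\Psi_r=-m_r$ and $\partial_r\Psi_r=-m_r^2/2$. The distribution function is $F_r=-\operatorname{Im}\Psi_r/\pi$. Its quantiles $q_r(s)$ obey $\partial_rq_r=-\operatorname{Re}m_r(q_r)$.

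We write $q=q_t$ and $q_i=q(s_i)$. A superscript $0$ denotes the same objects with the empirical measure replaced by $\rho$. In particular $\rho^0$ is the resulting deterministic density.

Fix $\theta<1$. Let $E=\operatorname{Re}z$ be in the bulk, with $-\theta\pi\rho(E)r\le\operatorname{Im}z\le Ct$. Consider the disc of radius $(1-\theta)\pi\rho(E)r/2$ around $z+rm_\rho(E+i0)$. By the bounds above, $w\mapsto z+rm_V(w)$ contracts this disc, with derivative $O_\prec(\delta)$. So $m_r$ continues analytically to these $z$, and
$$m_r(z)=m_\rho(E+i0)+O_\prec(\delta),\qquad t\,m_r'(z)\prec\delta. \tag{S4}$$
For $m_r^0$ the same holds with $t$ in place of $\delta$. The continued density is $\rho(E)+O_\prec(\delta)$. Since $\theta$ was arbitrary, $q$ and $q^0$ are analytic for $|\operatorname{Im}s|\le\theta h$, for every $\theta<1$. Moreover
$$q'(s)=1/\rho(Q(\operatorname{Re}s))+O_\prec(\delta). \tag{S5}$$

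We use two results from the literature.

**(A)** (Theorem 2.3 of Ref. [17], real case.) Let $V$ be deterministic with polynomially bounded norm. Let $W$ be a Wigner matrix with centered entries, off-diagonal variance $1/N$, and all moments of $\sqrt NW_{jl}$ bounded. Then $N^{-1}\operatorname{Tr}(V+\sqrt rW-z)^{-1}-m_r(z)\prec(N\eta)^{-1}$, where $\eta=\operatorname{Im}z$. This holds for polynomially bounded $z$ with $N\eta\operatorname{Im}m_r(z)\ge N^\varepsilon$.

**(B)** (Lemma 3.2 and Theorem 3.5 of Ref. [18].) Let a deterministic, polynomially bounded diagonal matrix have $c\le\operatorname{Im}m(E+i\eta)\le C$ on an energy interval, for $N^{-1+b/2}\le\eta\le10$. Add a GOE matrix of variance $r\asymp N^{-1+b}$. Then the free convolution has density $\asymp1$ on any smaller interval, and the levels there are within $O_\prec(1/N)$ of its quantiles. In particular their spacings are $O_\prec(1/N)$.

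Integrating (A) along a vertical line, and using monotonicity of the counting function, gives in the bulk
$$Y_r(z):=\ln\det(V+\sqrt rW-z)-N\Psi_r(z)\prec1,\qquad y_i:=\epsilon_i-q_i\prec1/N, \tag{S6}$$
for $\operatorname{Im}z\ge N^{-1+\varepsilon}$. The second bound (rigidity) holds at every $r\asymp t$.

We will work with $Z_i=\rho^0(q_i^0)\,\epsilon_i/\rho_B$. The prefactor is $1+O_\prec(\ell)$, so it changes each singular value by a factor $1+O(N^{-c})$. Up to a deterministic vector,
$$Z_i=\zeta(s_i)/\rho_B+[1+O_\prec(\ell)]\,y_i,\qquad \zeta(s)=\rho^0(q^0(s))\,[q(s)-q^0(s)]. \tag{S7}$$

## IV. Lorentzian smoothing of the site energies

Write the ordered site energies as $Q(U_j)$, where the $U_j$ are uniform order statistics, and put $u_j=U_j-s_j$. On each block subtract from $u$ the affine function that makes it periodic with mean zero, and call the result $\tilde u$. Define
$$Z^{\rm P}=\rho_B^{-1}\mathsf K_h\tilde u .$$
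The spacings $U_j-U_{j-1}$ have covariance $[\delta_{jl}-(N+1)^{-1}]/[(N+1)(N+2)]$. Therefore the nonzero modes of $\tilde u$ are uncorrelated, within and between blocks. Their variances are
$$[4(N+1)(N+2)\sin^2(\xi/2N)]^{-1}. \tag{S8}$$
The spacings are normalized independent exponential variables, so each mode is also $O_\prec(1/|\xi|)$.

**Lemma 2.** *The vector $(\zeta(s_i)/\rho_B)-Z^{\rm P}$ is the sum of a vector in a thin subspace and a vector $R$ with $\|R\|_-^2\prec kN^{-c}$.*

*Proof.* Fix $\theta<1$, and let $|\operatorname{Im}s|\le\theta h$. Write $\sigma=\operatorname{Re}s$, $\rho=\rho(Q(\sigma))$, $h_\sigma=\pi\rho^2t$ and $D=q(s)-q^0(s)$.

*Linearization.* The fixed point equations give $w(z)-w^0(z)\prec\sqrt{t/N}$. The right side of (S3) is stationary at $w$ and has second derivative $O(1/t)$. We may thus evaluate it at $w^0$, with error $O_\prec(1/N)$. Integration by parts then gives
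$$F_t(z)-F_t^0(z)=\int\phi(v)\mathcal K(v)\,dv+O_\prec(1/N),\qquad \mathcal K(v)=\frac1{2\pi i}\Big[\frac1{v-w_+}-\frac1{v-w_-}\Big],$$
where $w_+=w^0(z)$ and $w_-=\overline{w^0(\bar z)}$. The kernel has integral one and is bounded by a constant times a Lorentzian of width $t$.

Set $z=q(s)$ and use $F_t(q(s))=s=F_t^0(q^0(s))$. We get $D\prec N^{-1/2}$. Since $(\rho^0)'\prec1$, Taylor expansion yields
$$\zeta(s)=-\int\phi(v)\mathcal K(v)\,dv+O_\prec(1/N). \tag{S9}$$

*Position of the poles.* For real $z$, expand the deterministic version of (S3) to first order in $\operatorname{Im}w^0=t\operatorname{Im}m^0$. The two terms $t\operatorname{Re}m^0\operatorname{Im}m^0$ cancel, leaving $F_t^0(z)=F(\operatorname{Re}w^0)+O_\prec(t^2)$. With $(w^0)'=1+O_\prec(t)$ this gives
$$w_\pm=Q(\sigma)+D+i(\operatorname{Im}s\pm h_\sigma)/\rho+O_\prec(t\delta).$$
Note that $t\delta\ge\sqrt{t/N}$. By (S2) and (S9),
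$$\rho D=-\phi(Q(\sigma)+\operatorname{Re}D)+O_\prec(t\delta).$$
So $\operatorname{Im}D\prec t\delta$, and the empirical distribution function at $Q(\sigma)+\operatorname{Re}D$ is $\sigma+O_\prec(t\delta)$. Let $v(\sigma)=Q(U_{\lceil N\sigma\rceil})$. We conclude that
$$w_\pm=v(\sigma)+i(\operatorname{Im}s\pm h_\sigma)/\rho+O_\prec(t\delta).$$
Dropping this last error changes (S9) by $O_\prec(\delta\sqrt{t/N})$. To see this, subtract $\phi(v(\sigma))$ from $\phi$ and use (S2).

*Change of variables.* Substitute $v=v(\sigma)+(s'-\sigma)/\rho$. Then $\mathcal K\,dv=K_{h_\sigma}(s'-s)\,ds'$. Put $u(s')=u_{\lceil Ns'\rceil}=-\phi(v(s'))$. This process obeys the same bounds as in (S2).

For $|s'-\sigma|\le d$ we have $v-v(s')\prec d^2+\sqrt{d/N}$. Hence $\phi(v)+u(s')\prec N^b\sqrt\delta\sqrt{t/N}$. After the value at $\sigma$ is subtracted, the region $|s'-\sigma|>d$ contributes $O_\prec(\sqrt{t/d}\sqrt{t/N})$. Therefore
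$$\zeta(s)=u(\sigma)+\int_{\sigma-d}^{\sigma+d}K_{h_\sigma}(s'-s)[u(s')-u(\sigma)]\,ds'+O_\prec\big(N^{-b/2}\sqrt{t/N}\big).$$

Now let $\sigma$ lie in $B$ at distance at least $d$ from its ends. There $u_j=\tilde u_j+\alpha_0+\alpha_1s_j$, with $\alpha_1\prec(N\ell)^{-1/2}$. We make four changes and list their costs in units of $\sqrt{t/N}$:

- Remove the affine part from the integral and replace $\alpha_1\sigma$ by $\alpha_1s$: $\sqrt{t/\ell}$.
- Replace $h_\sigma$ by $h$: $\ell$.
- Restore the tails, using the periodic extension of $\tilde u$: $\sqrt{t/d}$.
- Replace the integral by a sum: $\delta$.

The result is
$$\zeta(s)-\alpha_0-\alpha_1s-\frac1N\sum_{j\in\mathbb Z}K_h(s_j-s)\tilde u_j\prec N^{-b/2}\sqrt{t/N}.$$
The left side is analytic, and the exponent $b/2$ does not depend on $\theta$. Apply Lemma 1 with $\theta=1-b/2$. The affine functions on the blocks span a thin subspace. ∎

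## V. Reduction to hopping with a Gaussian component

The hopping law is not supported on two points, so its moments satisfy $m_4>m_3^2+1$. This is an open condition, and any moments satisfying it are realized by a bounded law. Hence for a small fixed $c_0\in(0,1)$ there is a zero-diagonal Wigner matrix $W^0$, with bounded entries $\sqrt NW^0_{jl}$, such that
$$H^{\rm G}=V+\sqrt{t-t'}\,W^0+\mathcal B(t'),\qquad t'=c_0t,$$
has the same first four off-diagonal moments as $H$. Here $\mathcal B(r)$ is an independent GOE Brownian motion with entry variances $(1+\delta_{jl})r/N$.

**Lemma 3.** $Z(H)\simeq Z(H^{\rm G})$.

The proof is a four moment argument [21], with regularized levels in the spirit of Ref. [22] and the interpolation of Ref. [23]. Here it must be done in trace norm.

*Proof.* Let $H'$ be $H^{\rm G}$ with the diagonal of $\mathcal B$ deleted. We first compare $H$ with $H'$, conditionally on a typical $V$. Let $H^\vartheta$ take each off-diagonal entry independently from $H'$ with probability $\vartheta$, and otherwise from $H$. Input (A) applies to it.

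*Resolvent entries.* Put $\mu_j(E)=(t+|v_j-E|)^{-1}$ and $\eta_1=N^{-1-b}$. Take $\operatorname{Im}z=N^{-1+\varepsilon}$ in the bulk. By the Schur complement formula, (A), and the standard large deviation bound for quadratic forms, the $\{j,l\}$ block of the resolvent $G$ has inverse $\operatorname{diag}(v_j-w,v_l-w)+o(t)$. In particular $|G_{jj}|\le C\mu_j$.

Now $\eta\operatorname{Im}G_{jj}$ increases with $\eta$, and $|\partial_\eta G_{jl}|\le(\operatorname{Im}G_{jj}\operatorname{Im}G_{ll})^{1/2}/\eta$. So at $\operatorname{Im}z\asymp\eta_1$,
$$G_{nn'}\prec N^b\sqrt{\mu_n\mu_{n'}},\qquad n,n'\in\{j,l\}.$$
This bound holds uniformly when the entry $(j,l)$ is replaced by any number of size $O_\prec(\sqrt{t/N})$. By interlacing, so does rigidity.

*Regularized levels.* Let $\mathcal N_1(E)=-\pi^{-1}\operatorname{Im}\ln\det(H^\vartheta-E-i\eta_1)$, and define $\tilde\epsilon_i$ by $\mathcal N_1(\tilde\epsilon_i)=i-\frac12$. At $E=\epsilon_i+N^\varepsilon\eta_1$, rigidity shows that the first $i$ levels contribute $i-o(1)$ to $\mathcal N_1$. Similarly $\mathcal N_1\le i-1+o(1)$ at $\epsilon_i-N^\varepsilon\eta_1$. Thus $\tilde\epsilon_i-\epsilon_i\prec\eta_1$, which is negligible, and $1/\mathcal N_1'(\tilde\epsilon_i)\prec\eta_1$.

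Let $\partial$ be $\sqrt{t/N}$ times the derivative in the entry $(j,l)$, and set
$$g_i=\big[(t/N)\,\mu_j(q_i)\mu_l(q_i)\big]^{1/2}\le(Nt)^{-1/2}.$$
The resolvent bound gives $\partial^p\mathcal N_1\prec(N^bg_i)^p$ for $p\ge1$. Also $\mathcal N_1'\prec1/\eta_1$, and each further derivative in $E$ costs $1/\eta_1$. For $\tilde y_i=\tilde\epsilon_i-q_i$, implicit differentiation then gives
$$\tilde y_i\prec1/N,\qquad\partial^p\tilde y_i\prec N^{5b-1}g_i^p\quad(1\le p\le5).$$
Off the typical event these derivatives are polynomially bounded, since always $|\tilde\epsilon_i-\epsilon_i|\le N\eta_1$.

*Comparison.* Let $\mathcal F=\langle\tilde y,M\tilde y\rangle+\langle a,\tilde y\rangle$, with $M$ symmetric, $\|M\|\le1$ and $|a|\le N^{-1/2}$. The derivative $\partial_\vartheta\mathbb E\mathcal F$ is a sum over entries of single replacements. In the Taylor expansion of each, the orders up to four cancel. It remains to sum $\partial^5\mathcal F$ over $(j,l)$.

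Put $d_{jl}=t+|v_j-v_l|$, and let $g^p$ be the vector $(g_i^p)_{i\in I}$. We have
$$\mu_j\mu_l\le\frac{\mu_j+\mu_l}{d_{jl}},\qquad\sum_i\mu_j(q_i)^p\prec Nt^{1-p},\qquad\sum_j\mu_j(E)^{5/2}\prec Nt^{-3/2}.$$
Hence $|g^p|^2\prec Nt(Nd_{jl})^{-p}$. For $1\le p\le4$ it follows that
$$\sum_{jl}|g^p||g^{5-p}|\prec N(Nt)^{-1/2}.$$
So the terms $\langle\partial^p\tilde y,M\partial^{5-p}\tilde y\rangle$ sum to $O_\prec(N^{10b-1}\delta)$.

The remaining term is $\langle2M\tilde y+a,\partial^5\tilde y\rangle$. In it we may evaluate $M\tilde y$ at the unmodified matrix $H^\vartheta$, with an error of the kind just estimated. Then $\|2M\tilde y+a\|_1\prec1$ and $\sum_{jl}g_i^5\prec(Nt)^{-1/2}$ give the same bound.

We have shown $|\partial_\vartheta\mathbb E\mathcal F|\le N^{-1-c}$. By duality, the conditional means of $\tilde\epsilon$ for $H$ and $H'$ differ by $O(N^{-1/2-c})$. The conditional covariances differ by $O(N^{-1-c})$ in trace norm. By the law of total variance, the squared difference of the standard deviations of any linear form is bounded by a positive quadratic form of trace $O(N^{-1-c})$. Hence $Z(H)\simeq Z(H')$.

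*The diagonal.* The diagonal of $H^{\rm G}$ has density $\rho$ convolved with a Gaussian of variance $\varsigma^2=2t'/N$. Couple it monotonically, entry by entry, to a diagonal with density $\rho$, and let $e_j$ be the differences. The two distribution functions differ by $O(\varsigma^2)$ in $L^1$, because $\rho$ has bounded variation. So $\mathbb E|e_j|\le C\varsigma^2$.

Optimality of the monotone coupling gives $\mathbb E|e_j|^p\le C_p\varsigma^p$. By Cauchy-Schwarz $\mathbb Ee_j^2\le C\varsigma^{5/2}$, and therefore
$$\mathbb E\|e\|_1^2\le Ct(t+\varsigma^{1/2}).$$
Along the linear interpolation between the two diagonals, $m_V$ changes by $O_\prec(\varsigma/t)=O_\prec(\delta)$ at $\operatorname{Im}w\asymp t$. So $|G_{jj}|\le C/t$ persists, and the bulk eigenvectors satisfy $\psi_i(j)^2\prec1/(Nt)$.

The level velocities $\sum_je_j\psi_i(j)^2$ thus have $\ell^1$ norm at most $\|e\|_1$, and are each $O_\prec(\|e\|_1/Nt)$. The total squared displacement has mean $O_\prec((t+\varsigma^{1/2})/N)$, which is negligible. ∎

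## VI. Relaxation of the level spacings

In this section and the next, $H=H^{\rm G}$. Put $H(r)=V+\sqrt{t-t'}\,W^0+\mathcal B(r-t+t')$ for $t-t'\le r\le t$. Its levels obey Dyson's equation
$$d\epsilon_i=\sqrt{2/N}\,d\beta_i+\frac1N\sum_{j\ne i}\frac{dr}{\epsilon_i-\epsilon_j}. \tag{S10}$$
The Brownian motions $\beta_i$ are independent of the initial matrix, and the solution is strong and has no collisions [26]. Let $I\subset I_1\subset I_2\subset I_3$ be bulk index intervals, each extending the previous one by $cN$ on both sides.

**Lemma 4.** *On $I_1$ we have $\nabla\epsilon=R_1+R_2$, with $\|\operatorname{Cov}R_1\|\le CN^{-2+b}$ and $\operatorname{Tr}\operatorname{Cov}R_2\prec N^{-1-b/2}$.*

We use the coupling of Ref. [24]. The contraction property below is a linear form of Tsai's monotonicity of the spacings [25].

*Proof.* Let $t_1=N^{-1+b}$, and let $x$ be the ordered spectrum of $H(t-t_1)$. Define
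$$\Phi_r(x)=\mathbb E\operatorname{spec}[\operatorname{diag}x+\mathcal B(r)],\qquad\Phi=\Phi_{t_1}.$$
By rotation invariance, $\Phi(x)$ is the conditional mean of $\epsilon$ given $H(t-t_1)$. The Gaussian Poincaré and Hoffman-Wielandt inequalities give $\|\operatorname{Cov}(\epsilon-\Phi(x))\|\le2t_1/N$. So we take $R_1=\nabla(\epsilon-\Phi(x))$ and $R_2=\nabla\Phi(x)$.

The Jacobian of $\Phi_r$ is $\Pi^r_{ij}=\mathbb E\psi_i(j)^2$. We need three properties of it.

*(i) If $|x_i-x_j|\ge c$ for all $i$ in a set $\mathcal A$, then $\sum_{i\in\mathcal A}\Pi^r_{ij}\le Cr$.* Indeed, $\sum_i(\epsilon_i-x_j)^2\psi_i(j)^2$ is the squared norm of column $j$ of $\mathcal B(r)$, which has mean $O(r)$. Also $|\epsilon_i-x_i|\le\|\mathcal B(r)\|$, and this exceeds $c/2$ with probability $O(r)$.

*(ii) For every vector $f$, $\|\nabla\Pi^{t_1}f\|_1\le\|\nabla f\|_1$.* Run (S10) with the same noise from $x$ and from $x+\varepsilon f$, and call the solutions $\epsilon$ and $\hat\epsilon$. The quotient $f(r)=(\hat\epsilon-\epsilon)/\varepsilon$ has mean tending to $\Pi^rf$ as $\varepsilon\to0$. It solves
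$$\dot f_i=\sum_{j\ne i}c_{ij}(f_j-f_i),\qquad c_{ij}=\frac1{N(\epsilon_i-\epsilon_j)(\hat\epsilon_i-\hat\epsilon_j)}>0 .$$
In the resulting equation for $(\nabla f)_i$, the coefficient of $(\nabla f)_l$ is
$$\sum_{j>l}(c_{i+1,j}-c_{ij})\quad\text{for }l>i,\qquad\sum_{j\le l}(c_{ij}-c_{i+1,j})\quad\text{for }l<i.$$
Both are nonnegative, since $c_{ij}$ grows as $i$ approaches $j$. The sum of column $l$ is the coefficient of $(\nabla f)_l$ in $\dot f_N-\dot f_1$, which is negative. Hence $\|\nabla f(r)\|_1$ is nonincreasing, and (ii) follows.

*(iii) Suppose $x$ satisfies the hypothesis of (B) in the bulk. If $f$ is supported in $I_2$ and $\|f\|_\infty\le1/N$, then $\|\nabla\Pi^{t_1}f\|_1\prec N^{-b/2}$.* By linearity we may assume $f\ge0$. Then $f(r)\ge0$ by the maximum principle. By monotonicity it suffices to bound the mean of $\|\nabla f(r)\|_1$, averaged over $r\in[t_1/2,t_1]$. The energy identity gives
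$$\int_0^{t_1}\sum_ic_{i,i+1}(\nabla f)_i^2\,dr\le|f|^2\le1/N .$$
By (B), $\mathbb E\sum_{i\in I_3}c_{i,i+1}^{-1}\prec1$ at these times. By Cauchy-Schwarz the indices in $I_3$ contribute $O_\prec((Nt_1)^{-1/2})$. As $\varepsilon\to0$ the other indices contribute $O(t_1)$, by positivity and (i). This proves (iii).

Now let $x'$ be an independent copy of $x$, including an independent $V$. By (S5) and (S6), every point of the segment from $x'$ to $x$ satisfies the hypothesis of (B). Write $\Phi(x)-\Phi(x')$ as the integral of $\Pi^{t_1}(x-x')$ along this segment, and split $x-x'$ into three parts.

- The difference of the classical locations, restricted to $I_2$, has gradient of $\ell^1$ norm $O_\prec(\delta)$. This follows from (S5) and $q-q^0\prec N^{-1/2}$. Apply (ii).
- The rest on $I_2$ is $O_\prec(1/N)$ by rigidity. Apply (iii).
- The part outside $I_2$ has $\ell^1$ norm $O_\prec(N\sqrt t)$, by Weyl's inequality and (S2). By (i) it contributes $O_\prec(N^b\sqrt t)$ on $I_1$.

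So $\nabla\Phi(x)-\nabla\Phi(x')$ has $\ell^1(I_1)$ norm $O_\prec(N^{-b/2})$. Its entries are $O_\prec(1/N)$, being differences of conditional mean spacings. Its mean squared norm, which is $2\operatorname{Tr}\operatorname{Cov}R_2$, is therefore $O_\prec(N^{-1-b/2})$. ∎

## VII. The Dyson noise

Put $\eta=N^{-1+b/10}$. On each block define
$$Z^{\rm D}=\sqrt{2/N}\int_{t-t'}^t\mathsf K_{\rho_B\eta+\pi\rho_B^2(t-r)}\,d\beta(r).$$
This vector is independent of $V$. Its modes are uncorrelated, and up to errors $N^{-D}$ the nonzero ones have variances
$$\frac{e^{-2\rho_B\eta|\xi|}\,(1-e^{-2c_0h|\xi|})}{\pi N\rho_B^2|\xi|}. \tag{S11}$$

**Lemma 5.** *The vector $y-Z^{\rm D}$ is negligible.*

*Proof.* *Removing the microscopic scale.* Let $n_0=(N\eta)^2=N^{b/5}$. Let $T_{ij}$ be proportional to $K_{\rho_B\eta}(s_i-s_j)$ for $|i-j|\le n_0$ and zero otherwise, with row sums one. Then $y-Ty$ is the image of $\nabla y$ under a deterministic banded matrix of norm $O(n_0)$.

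By (S5), $\nabla q$ is deterministic up to $O_\prec(\delta/N)$. So Lemma 4 splits $y-Ty$ into a part with covariance norm $O(N^{-2+7b/5})$ and a part with covariance trace $O_\prec(N^{-1-b/10})$. Since $\Lambda\ge cN^{-2+\kappa}$, both are negligible.

*Passing to the determinant.* Let $\mathcal N$ be the level counting function. Then
$$\operatorname{Im}Y_t(q_i+i\eta)=-\pi\int K_\eta(E-q_i)\,[\mathcal N(E)-NF_t(E)]\,dE .$$
Both spectral measures are within Wasserstein distance $O_\prec(\sqrt t)$ of the measure of the site energies. So energies outside the bulk contribute $O_\prec(N\eta\sqrt t)$.

In the bulk, $\mathcal N-NF_t$ equals $\sum_j[\mathbf 1(\epsilon_j\le E)-\mathbf 1(q_j\le E)]$ minus the fractional part of $NF_t$. The fractional part averages to $\frac12$. By (S5) and (S6) the terms with $|j-i|>n_0$ contribute $O_\prec(1/N\eta)$. Expanding the other terms to first order in $y_j$ gives
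$$\operatorname{Im}Y_t(q_i+i\eta)=\pi N\rho_B(Ty)_i+\pi/2+O_\prec(N^{-b/10}). \tag{S12}$$

*Characteristics.* As in Refs. [3,16], follow $z_r=z+(t-r)m_t(z)$, along which $m_r(z_r)=m_t(z)$. Let $\hat m_r$ be the Stieltjes transform of the spectrum of $H(r)$. Itô's formula, (S3) and (S10) give
$$dY_r(z_r)=\sqrt{\frac2N}\sum_j\frac{d\beta_j}{\epsilon_j-z_r}-\Big[\frac N2(\hat m_r-m_r)^2+\frac12\hat m_r'\Big](z_r)\,dr. \tag{S13}$$
Take $z=q_i+i\eta$, so that $\operatorname{Im}z_r\asymp\eta+t-r$. By (A), Cauchy's estimate and (S4), the integrated drift has $L^2$ norm $O_\prec(1/N\eta+\delta)$.

*The initial value.* Consider $Y_{t-t'}(z_{t-t'})$ with $z=q(s)+i\eta$. For $|\operatorname{Im}s|\le c_0h/2$, (S4) gives $\operatorname{Im}z_{t-t'}\ge ct$. This function of $s$ is therefore analytic there, and is $O_\prec(1)$ by (S6). The same is true of the analytic continuation of its imaginary part from real $s$. After division by $\pi N\rho_B$ it is negligible, by Lemma 1 with $A=1/N$ and $\theta=c_0/2$.

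*The martingale.* By (S4) and the equation for $\partial_rq_r$,
$$\operatorname{Re}z_r=q_r(s_i)+O_\prec(\delta(t-r)).$$
With rigidity, this gives for $i,j\in B$
$$\frac1{\epsilon_j-z_r}=\frac{1+O_\prec(N^{-b/10})}{(s_j-s_i)/\rho_B-i[\eta+\pi\rho_B(t-r)]}.$$
The imaginary part of the leading term is $\pi\rho_BK_{\rho_B\eta+\pi\rho_B^2(t-r)}(s_j-s_i)$. Since $\sum_j|\epsilon_j-z_r|^{-2}\prec N/\operatorname{Im}z_r$, the Itô isometry bounds the variance of the error by $O_\prec(N^{-b/5})$.

It remains to drop the indices $j\notin B$ and to periodize the kernel. If $s_i$ is at distance at least $d$ from the ends of $B$, each step changes the squared norm of the integrand by $O_\prec(N/d)$, and so has error variance $O_\prec(t/d)$. For the remaining fraction $O(d/\ell)$ of indices the error variance is $O_\prec(1)$.

Thus the imaginary part of the martingale, divided by $\pi N\rho_B$, differs from $Z^{\rm D}$ by a vector of mean squared norm $O(N^{-1-c})$. Together with (S12) and (S13), this proves the lemma. ∎

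## VIII. Scree plot for a finite number of realizations

Equation (S7) and Lemmas 2, 3 and 5 give, for the original model,
$$Z\simeq Z^{\rm P}+Z^{\rm D}.$$
The covariance of the right side is diagonal in the modes and is given by (S8) and (S11). On the nonzero modes it equals $\mathsf S+O(N^{-c})(\mathsf S+\Lambda)$, as we now check.

For $|\xi|>N^{1-\kappa/2}$, both it and $\mathsf S$ are $O(N^{-\kappa/2}\Lambda)$. For smaller $|\xi|$, the sine may be linearized and $e^{-2\rho_B\eta|\xi|}$ replaced by one. The last exponential in (S11) is harmless, because
$$\frac{|\xi|}Ne^{-2c_0h|\xi|}\le\Big(\frac{|\xi|}N\Big)^{c_0}\Big(e^{-2h|\xi|}+\frac{|\xi|}N\Big).$$

Hence, for $a$ orthogonal to a thin subspace,
$$\operatorname{Var}\langle a,Z\rangle=\langle a,\mathsf Sa\rangle+O(N^{-c})\,\langle a,(\mathsf S+\Lambda)a\rangle. \tag{S14}$$
By the min-max principle, the $k$th eigenvalue of $\operatorname{Cov}Z$ lies between eigenvalues number $k\pm kN^{-c}$ of $\mathsf S$, up to factors $1+O(N^{-c})$ and an additive error $O(N^{-c}\Lambda)$. Statement (S1) now proves the theorem for $L=\infty$.

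For finite $L$, enlarge the thin subspace to contain $\mathbb EZ$, the deterministic vector omitted in (S7), and the subspace of Lemma 2. By (S6), $\|y\|_-^2\le|y|^2/\Lambda\prec k$. By the bound on the modes of $\tilde u$,
$$\|Z^{\rm P}\|_-^2\prec\operatorname{Tr}\mathsf S(\mathsf S+\Lambda)^{-1}\prec k .$$
Equation (S7) and Lemma 2 hold for the original model. They show that on the orthogonal complement of the thin subspace
$$\sup_a\frac{\langle a,Z\rangle^2}{\|a\|_+^2}\prec k .$$
On that space, with the norm $\|\cdot\|_+$, the second moment of $Z$ has bounded operator norm by (S14).

Truncate each of the $L\le N^{1/\kappa}$ samples on the event that the supremum is at most $kN^\varepsilon$. The matrix Bernstein inequality [27] then gives, uniformly in $a$,
$$\frac1L\sum_{n=1}^L\langle a,Z^{(n)}\rangle^2-\operatorname{Var}\langle a,Z\rangle\prec\sqrt{k/L}\;\|a\|_+^2 .$$
For $L\ge kN^\kappa$, Eq. (S14) therefore holds with the sample second moment on the left, with probability at least $1-N^{-D}$. The same min-max argument completes the proof. ∎
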